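\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\def\til{\widetilde}
\def\wh{\widehat}
\def\inv{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\title[Hsiao's algebra determines its group]{Relations for left regular bands of groups and the recovery of a finite group from Hsiao's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis and Steinberg computed, in good characteristic, the quiver of a left regular band of groups, and in particular that of Hsiao's monoid $\Sigma_n^G$. We present the algebra of any left regular band of groups by generators and relations, in terms of its band of idempotents and its maximal subgroups, with no hypothesis on the groups or on the characteristic. For Hsiao's algebra this gives explicit relations, previously known for abelian $G$ in good characteristic. We then prove that, for $n\geq 3$ and over any field, the Morita equivalence class of Hsiao's algebra determines $G$ up to isomorphism, and that the algebra is Koszul if and only if the characteristic does not divide $|G|$. Both statements fail for $n\leq 2$.
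\end{abstract}
\maketitle

\section{Introduction}
Algebras of left regular bands of groups are a common generalization of group algebras and of face algebras of hyperplane arrangements. Much of the interest in them comes from descent algebras. Bidigare identified Solomon's descent algebra of $S_n$, up to anti-isomorphism, with the invariants in the algebra of the monoid $\Sigma_n$ of ordered set partitions; see~\cite{Brown}. Hsiao~\cite{Hsiao} labelled the parts by elements of a finite group $G$. He obtained a left regular band of groups $\Sigma_n^G$ that plays the same role for the Mantaci-Reutenauer algebra of $G\wr S_n$ and its non-abelian analogue.

Saliola found the quiver of a left regular band~\cite{Saliola} and the relations for a hyperplane face algebra~\cite{Saliolaface}. Margolis and Steinberg extended the first result to left regular bands of groups in good characteristic~\cite[Theorem~5.15]{MS} and deduced the quiver of $k\Sigma_n^G$~\cite[Theorem~6.3]{MS}. Margolis, Saliola and Steinberg~\cite{MSS} extended the second to CW left regular bands, and Steinberg has since shown that presentations of band algebras are defined over $\mathbb Z$~\cite{Stint}. Primitive idempotents for left regular bands of groups were constructed in~\cite{BBS,St}. The work closest to ours is Steinberg's~\cite{St}. He computes $\Ext^1$ between simple modules in every characteristic, and gives a spectral sequence for higher $\Ext$ that collapses in good characteristic. If the idempotents form a CW left regular band, the maximal subgroups are abelian and the characteristic is good, he also finds the relations and proves that the algebra is Koszul. This covers $k\Sigma_n^G$ for $G$ abelian of order invertible in $k$.

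We first remove the hypotheses on the groups and on the characteristic from the presentation. The algebra of any left regular band of groups is a skew product of the algebra of its idempotents with its maximal subgroups (Theorem~\ref{skew}), so a presentation of the band algebra yields one of the whole algebra. For Hsiao's algebra the outcome is explicit over every field (Theorem~\ref{hsiao}). In good characteristic it gives minimal relations for the quiver of Margolis and Steinberg, for every $G$ (Corollary~\ref{bound}). As in~\cite{MS}, we take the group algebras themselves as known. This cannot be avoided, since $k\Sigma_1^G=kG$.

In good characteristic the quiver of $k\Sigma_n^G$ depends only on the character table of $G$. Our main result is that the relations supply everything else: for $n\geq 3$ and any field $k$,
\[k\Sigma_n^G\ \text{is Morita equivalent to}\ k\Sigma_m^H\quad\Longleftrightarrow\quad m=n\ \text{and}\ G\cong H.\]
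Over an algebraically closed field, any single block already determines $n$ and $G$ (Theorem~\ref{rigid}). The same method settles Koszulity. For $n\geq 3$, the algebra $k\Sigma_n^G$ is Koszul exactly when the characteristic does not divide $|G|$, and otherwise it has no non-negative grading with semisimple part in degree zero (Theorem~\ref{koszul}). The bound $n\geq 3$ is optimal in both theorems. We do not know whether derived equivalence would suffice in the first.

The threshold $3$ recalls the theorem of Hoehnke and Johnson~\cite{HJ} that a group is determined by its $1$-, $2$- and $3$-characters. Tannaka duality does not apply directly, because a Morita equivalence of Hsiao algebras is not given as a tensor functor. Even a tensor equivalence would not determine the group unless it respected the symmetry~\cite{EG}. We work instead with the $3$-net formed by the cosets of the partial diagonal subgroups of $G^3$. That this net determines $G$ is Albert's theorem~\cite{Albert}; see~\cite{BCPS} for related geometries. The net is not visible in the module category, but we show that tensoring with its permutation modules is, together with enough natural maps to detect an embedding of one net in another. This step was suggested by Lov\'asz's method of recognizing finite structures by counting homomorphisms~\cite{Lovasz}. We use subquotients in place of counts, and so the characteristic plays no role.

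\section{Preliminaries}
Monoids and groups are finite. Modules are finitely generated left modules, and equivalences of module categories are $k$-linear. An algebra is \emph{Koszul} if it has a grading $A=\bigoplus_{i\geq 0}A_i$ such that $A_0$ is semisimple and has a graded projective resolution whose $m$th term is generated in degree $m$~\cite{BGS}.

Write $s^\omega$ for the idempotent power of $s$. A monoid $S$ is a \emph{left regular band of groups} if $s^\omega s=s$ and $sts^\omega=st$ for all $s,t\in S$. We recall the basic structure from~\cite[Section~5]{MS}, where the dual convention is used; see also~\cite[Section~2]{St}. The idempotents form a left regular band $B$. The principal left ideals form a lattice $\Lambda$, and the \emph{support} map $\sigma(s)=Ss$ satisfies $\sigma(st)=\sigma(s)\wedge\sigma(t)$. If $e\in B$ and $\sigma(s)\leq\sigma(e)$, then $se=s$.

For $X\in\Lambda$, put $B_X=B\cap\sigma\inv(X)$, fix $e_X\in B_X$, and let $G_X$ be the maximal subgroup at $e_X$. The map $s\mapsto s|_X=e_Xs$ is a homomorphism from $\{s\mid\sigma(s)\geq X\}$ onto $G_X$. Each $s$ of support $X$ has a unique factorization
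\begin{equation}\label{factor}
s=xg\qquad(x\in B_X,\ g\in G_X),
\end{equation}
namely $x=s^\omega$ and $g=s|_X$. A $kG_X$-module $U$ gives a $kS$-module $\til U$, on which $s$ acts as $s|_X$ if $\sigma(s)\geq X$ and as zero otherwise. Over a field, the simple $kS$-modules are the $\til U$ with $U$ simple, and $X$ is called the \emph{apex} of $\til U$. The simple $kB$-module with apex $X$ is denoted $k_X$.

Saliola's idempotents are defined recursively by $\eta_X=e_X-\sum_{W<X}e_X\eta_W$. Thus $e_X\eta_X=\eta_X$, and $\eta_X-e_X$ is a combination of elements of support strictly below $X$.

\begin{Prop}[\cite{Saliola,MSS}]\label{idem}
The $\eta_X$ are orthogonal idempotents of $\mathbb ZB$ with sum $1$, and they are primitive in $kB$ for every field $k$. If $b\in B$ and $\sigma(b)\ngeq X$, then $b\eta_X=0$.
\end{Prop}

The band $B$ is \emph{CW} if each set $\{b\in B\mid\sigma(b)\geq X\}$, ordered by inclusion of principal right ideals, is the face poset of a regular CW complex. Face monoids of real central hyperplane arrangements are CW, and for them the next theorem is due to Saliola~\cite{Saliolaface}. We write $X\prec Y$ if $Y$ covers $X$.

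\begin{Thm}[Margolis, Saliola, Steinberg~\cite{MSS}]\label{cwband}
Let $B$ be a CW left regular band monoid and $k$ a field. Then $\Lambda$ is graded, and $kB$ is the path algebra of the quiver with an arrow $a_{YX}\colon X\to Y$ for each $X\prec Y$, modulo the relations
\[\sum_{X\prec Y\prec Z}a_{ZY}a_{YX}=0,\]
one for each interval $[X,Z]$ of rank two. The space $\Ext^q_{kB}(k_X,k_Y)$ has dimension one if $X\leq Y$ and $q=\rk Y-\rk X$, and is zero otherwise.
\end{Thm}

Complete sets of primitive orthogonal idempotents are conjugate, so we may assume that the vertex $X$ corresponds to $\eta_X$.

\section{Left regular bands of groups}

\subsection{The algebra as a skew product}
In this subsection $k$ is any commutative ring. Put $C_{YX}=\eta_YkB\eta_X$, and put $\wh g=g\eta_X$ for $g\in G_X$. Part (1) below is essentially in~\cite{BBS,St}, and the conjugation action on $B$ is used in~\cite{St}. What we need in addition is the commutation rule \eqref{commute}.

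\begin{Thm}\label{skew}
Let $S$ be a left regular band of groups and let $X,Y\in\Lambda$.
\begin{enumerate}
\item The map $g\mapsto\wh g$ extends to an isomorphism $kG_X\to\eta_XkS\eta_X$, and $a\otimes g\mapsto a\wh g$ is a bijection $C_{YX}\otimes_kkG_X\to\eta_YkS\eta_X$. Moreover, $C_{XX}=k\eta_X$, and $C_{YX}=0$ unless $X\leq Y$.
\item If $X\leq Y$, then $G_Y$ acts on $C_{YX}$ by
\[g*\sum_{x\in B_X}\lambda_xx\eta_X=\sum_{x\in B_X}\lambda_xgxg\inv\eta_X,\]
and for $g\in G_Y$ and $a\in C_{YX}$ we have
\begin{equation}\label{commute}
\wh g\,a=(g*a)\,\wh{g|_X}.
\end{equation}
\end{enumerate}
Consequently, $kS\cong\bigoplus_{X\leq Y}C_{YX}\otimes_kkG_X$, with the product
\[(b\otimes g)(a\otimes h)=b(g*a)\otimes g|_Xh\]
for $b\in C_{ZY}$, $g\in G_Y$, $a\in C_{YX}$, $h\in G_X$, and all other products zero.
\end{Thm}
\begin{proof}
By Proposition~\ref{idem}, $s\eta_X=ss^\omega\eta_X=0$ unless $\sigma(s)\geq X$. Since $s\eta_X=se_X\eta_X$, the elements $s\eta_X$ with $\sigma(s)=X$ span $kS\eta_X$. They are independent, because such an $s\eta_X$ is $s$ plus terms of smaller support. Likewise, the $x\eta_X$ with $x\in B_X$ form a basis of $kB\eta_X$.

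All terms of $\eta_Ys$ have support at most $Y$, so $\eta_YkS\eta_X=0$ unless $X\leq Y$. Similarly $(\eta_X-e_X)s\eta_X=0$, that is, $\eta_Xs\eta_X=e_Xs\eta_X$. Hence the $\wh g$ form a basis of $\eta_XkS\eta_X$, we have $\wh g\,\wh h=\wh{gh}$, and $C_{XX}=k\eta_X$. Also $(x\eta_X)\wh g=xg\eta_X$, so by \eqref{factor} multiplication is an isomorphism of left $kB$-modules $kB\eta_X\otimes_kkG_X\to kS\eta_X$. Multiplying by $\eta_Y$ proves (1).

Let $g\in G_Y$ and $x\in B_X$ with $X\leq Y$. As $xe_Y=x$, the element $gxg\inv$ is idempotent. Its support is $X$, and so $(gxg\inv)e_Xg=gxg\inv g=gx$. For $a=\sum\lambda_xx\eta_X\in C_{YX}$ we obtain
\[\wh g\,a=ga=\sum\lambda_x(gxg\inv)\,g|_X\,\eta_X=(g*a)\,\wh{g|_X}.\]
Thus $g*a=\wh g\,a\,(\wh{g|_X})\inv$, where the inverse is taken in $\eta_XkS\eta_X$. This shows that $g*a\in\eta_YkS\cap kB\eta_X=C_{YX}$ and that $*$ is an action.
\end{proof}

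From now on we drop the hats and regard $R=\prod_XkG_X$ as a subalgebra of $kS$, the identity of the factor $kG_X$ being $\eta_X$. Then $kS=R\oplus N$, where $N=\bigoplus_{X<Y}\eta_YkS\eta_X$ is a nilpotent ideal. The module $\til U$ is the inflation of $U$ along $kS\to R$.

\subsection{Generators and relations}
The algebra $kB$ always has a quiver presentation of the kind assumed below. Over a field this is Gabriel's theorem, and in general it follows from~\cite[Theorem~A]{Stint}.

\begin{Cor}\label{present}
Suppose that $kB=kQ/I$, where $Q$ is a quiver on $\Lambda$, the vertex $X$ corresponds to $\eta_X$, and each arrow $X\to Y$ has $X<Y$. Then $kS$ is generated by $R$ and the arrows of $Q$, subject only to the relations in $I$ and the relations
\[a=\eta_Ya\eta_X,\qquad ga=(g*a)\,g|_X\qquad(a\colon X\to Y,\ g\in G_Y),\]
where $g*a$ is written in any way as a combination of paths from $X$ to $Y$.
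\end{Cor}
\begin{proof}
Let $A$ be the algebra so presented. Theorem~\ref{skew} gives a homomorphism $A\to kS$. If $p$ is a path from $X$ to $Y$ and $g\in G_Y$, then induction on the length of $p$ shows that, in $A$, the product $gp$ is a combination of elements $p'g|_X$ with $p'$ a path from $X$ to $Y$. Hence the natural map $\bigoplus C_{YX}\otimes_kkG_X\to A$ is onto. Its composite with $A\to kS$ is bijective, so both maps are bijective.
\end{proof}

Suppose now that $k$ is a field and $B$ is CW. For $X\prec Y$, the group $G_Y$ acts on the line $C_{YX}=ka_{YX}$ by a character $\chi_{YX}$. Part (2) of the next theorem can also be deduced from the spectral sequence of~\cite{St}.

\begin{Thm}\label{cw}
Let $S$ be a left regular band of groups whose band of idempotents is CW, and let $k$ be any field.
\begin{enumerate}
\item The algebra $kS$ is generated by $R$ and elements $a_{YX}=\eta_Ya_{YX}\eta_X$, for $X\prec Y$, subject only to
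\[ga_{YX}=\chi_{YX}(g)\,a_{YX}\,g|_X\quad(g\in G_Y),\qquad\sum_{X\prec Y\prec Z}a_{ZY}a_{YX}=0.\]
\item For $X\leq Y$ there is a one-dimensional $kG_Y$-module $\omega_{YX}$ such that
\[\Ext^m_{kS}(\til U,\til V)\cong\Ext_{kG_Y}^{m-\rk Y+\rk X}(\omega_{YX}\otimes_kU,V)\]
for all $kG_X$-modules $U$ and $kG_Y$-modules $V$. If $X\nleq Y$, the left side is zero. If all the actions $*$ are trivial, then so are the $\omega_{YX}$.
\item If the characteristic of $k$ divides no $|G_X|$, then $kS$ is Koszul.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (1) follows from Theorem~\ref{cwband} and Corollary~\ref{present}.

Put $A=kS$, $D=\bigoplus k\eta_X$ and $J=\bigoplus_{X<Y}C_{YX}$. By Theorem~\ref{skew}, $A$ is a projective right $R$-module and $N\cong J\otimes_DR$. The terms $A\otimes_RN^{\otimes_Rq}\otimes_RU$ of the normalized bar resolution of $\til U$ are therefore acyclic for $R\otimes_A-$. Hence $\Tor^A_q(R,\til U)$ is the homology of the complex
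\[N^{\otimes_Rq}\otimes_RU\cong J^{\otimes_Dq}\eta_X\otimes_kU.\]
This is the bar complex computing $\Tor^{kB}_q(D,k_X)$, tensored with $U$. By \eqref{commute}, $G_Y$ acts diagonally on its $\eta_Y$-component, by restriction followed by $*$ on each factor $J$, and by restriction on $U$. So
\[\eta_Y\Tor_q^A(R,\til U)\cong\Tor^{kB}_q(k_Y,k_X)\otimes_kU\]
as $kG_Y$-modules. The first factor on the right is dual to $\Ext^q_{kB}(k_X,k_Y)$. It vanishes unless $X\leq Y$ and $q=\rk Y-\rk X$, and then it is a line $\omega_{YX}$. The change of rings spectral sequence
\[\Ext^p_R(\Tor^A_q(R,\til U),V)\Longrightarrow\Ext_A^{p+q}(\til U,\til V)\]
thus has at most one non-zero row. This proves (2).

For (3), give $\eta_YA\eta_X$ degree $\rk Y-\rk X$, so that $A_0=R$ is semisimple. Place a simple module $\til U$ with apex $X$ in degree $0$. The property of a graded module $M$ that each $\eta_YM$ lies in degree $\rk Y-\rk X$ passes to graded submodules and to graded projective covers. It therefore holds throughout the minimal resolution of $\til U$. By (2), the top of the $m$th term involves only apexes $Y$ with $\rk Y-\rk X=m$. So that term is generated in degree $m$.
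\end{proof}

\section{Hsiao's algebra}

\subsection{The quiver and its relations}
Let $\Pi_n$ be the lattice of set partitions of $\{1,\ldots,n\}$ under refinement. Its minimum $\hat0$ is the partition into singletons. We speak of the \emph{parts} of a partition and reserve the word \emph{block} for algebras. The monoid $\Sigma_n$ of ordered set partitions is the face monoid of the braid arrangement, and its support lattice is $\Pi_n$. For $X\in\Pi_n$, let $G_X\leq G^n$ consist of the tuples that are constant on the parts of $X$. Hsiao's monoid, with the multiplication used in~\cite{MS}, is the submonoid
\[\Sigma_n^G=\{(x,g)\in\Sigma_n\times G^n\mid g\in G_{\sigma(x)}\}.\]
Its band of idempotents is $\Sigma_n$, its maximal subgroups are the $G_X$, and the restriction maps are the inclusions $G_Y\leq G_X$ for $X\leq Y$. The group $S_n$ acts on it by automorphisms.

\begin{Thm}\label{hsiao}
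Let $G$ be any finite group and $k$ any field. A $k\Sigma_n^G$-module is the same thing as a family of $kG_X$-modules $M_X$, for $X\in\Pi_n$, together with $G_Y$-linear maps $d_{YX}\colon M_X\to M_Y$, for $X\prec Y$, such that
\begin{equation}\label{dd}
\sum_{X\prec Y\prec Z}d_{ZY}d_{YX}=0
\end{equation}
for every interval $[X,Z]$ of rank two. For a $kG_X$-module $U$ and a $kG_Y$-module $V$,
\[\Ext^m_{k\Sigma_n^G}(\til U,\til V)\cong\begin{cases}\Ext_{kG_Y}^{m-\rk Y+\rk X}(U,V)&X\leq Y\\0&\text{otherwise.}\end{cases}\]
\end{Thm}
\begin{proof}
If $g$ is in the maximal subgroup at $e_Y$ and $x$ is idempotent, then the group coordinates in $gxg\inv$ cancel, and so $gxg\inv=e_Yxe_Y=e_Yx$. Hence $g*a=e_Ya=a$ for $a\in C_{YX}$. Now apply Theorem~\ref{cw}, with $M_X=\eta_XM$ and with $d_{YX}$ the action of $a_{YX}$.
\end{proof}

For the rest of this section $k$ is algebraically closed. The simple modules then correspond to set partitions whose parts are labelled by simple $kG$-modules. By Theorem~\ref{hsiao}, the quiver has two kinds of arrows. Those between vertices with the same apex $X$ form the quiver of $kG_X$. The others merge two parts with labels $V,V'$ into one part with label $W$, leaving the other labels unchanged, and occur with multiplicity $\dim\Hom_{G}(V\otimes V',W)$. In good characteristic this is~\cite[Theorem~6.3]{MS}.

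Suppose for the moment that the characteristic does not divide $|G|$. If $U,V$ are vertices with apexes $X\prec Y$, take the arrows $U\to V$ to be a basis of $\Hom_{G_Y}(V,U)$. Let $W$ be a vertex with apex $Z\succ Y$. The paths from $U$ to $W$ through vertices with apex $Y$ then form a basis of the domain of the composition map
\[c_Y\colon\bigoplus_V\Hom_{G_Z}(W,V)\otimes\Hom_{G_Y}(V,U)\longrightarrow\Hom_{G_Z}(W,U),\]
which is bijective because $U$ is a semisimple $kG_Y$-module.

\begin{Cor}\label{bound}
Suppose that the characteristic of $k$ does not divide $|G|$. The basic algebra of $k\Sigma_n^G$ is the path algebra of this quiver modulo the relations
\[\sum_{X\prec Y\prec Z}c_Y\inv(\varphi)=0.\]
Here $U,W$ run over the vertices whose apexes bound an interval $[X,Z]$ of rank two, and $\varphi$ runs over a basis of $\Hom_{G_Z}(W,U)$. These relations are minimal.
\end{Cor}
\begin{proof}
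Given a family $(M_X,d_{YX})$, not assumed to satisfy \eqref{dd}, put $M(U)=\Hom_{G_X}(U,M_X)$. Let an arrow $\alpha\in\Hom_{G_Y}(V,U)$ act by $f\mapsto d_{YX}f\alpha$. By semisimplicity, $M_X\cong\bigoplus_UU\otimes M(U)$ and
\[\Hom_{G_Y}(M_X,M_Y)\cong\bigoplus_{U,V}\Hom_k\bigl(\Hom_{G_Y}(V,U)\otimes M(U),M(V)\bigr).\]
So we have an equivalence between such families and representations of the quiver. The element $c_Y\inv(\varphi)$ acts by $f\mapsto d_{ZY}d_{YX}f\varphi$, and the images of the maps $f\varphi$ span $M_X$. Hence the stated relations are equivalent to \eqref{dd}. They are minimal because they are quadratic and linearly independent.
\end{proof}

When $Z$ merges two disjoint pairs of parts of $X$, the relations say that the two mergers anticommute. When $Z$ merges three parts, they compare the three ways to decompose a triple tensor product by first decomposing the product of two of its factors.

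\subsection{The blocks}
The characteristic is again arbitrary. The center $\zeta(G)$ of $G$, embedded in the group of units, is central in $\Sigma_n^G$. So each primitive idempotent $z$ of $k\zeta(G)$ is a central idempotent of $k\Sigma_n^G$. It acts on each $M_X$ through the diagonal embedding of $G$ in $G_X$. We show that these idempotents give the blocks, and that apexes can be read off from the quiver of a block.

\begin{Prop}\label{apex}
Let $n\geq3$. The blocks of $k\Sigma_n^G$ are the algebras $zk\Sigma_n^G$, with $z$ a primitive idempotent of $k\zeta(G)$. Let $\Phi$ be an equivalence from the module category of such a block to that of a block of $k\Sigma_m^H$. Then $m=n$, and there is an automorphism $\phi$ of $\Pi_n$ such that $\Phi$ sends simple modules with apex $X$ to simple modules with apex $\phi(X)$.
\end{Prop}
\begin{proof}
Call the strongly connected components of the quiver \emph{cells}. The quiver of a block of a group algebra is strongly connected. Indeed, given an arrow $U\to V$, symmetry of the Cartan matrix makes $U$ a composition factor of the projective cover of $V$, and this gives a path from $V$ to $U$. So the cells with apex $X$ are the blocks of $kG_X$. We view them either as idempotents of $kG^n$ or as labellings of the parts of $X$ by blocks of $kG$.

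Say that a cell $c$ \emph{precedes} another cell $c'$ if there is an arrow from $c$ to $c'$. For cells with apexes $X\prec Y$,
\begin{equation}\label{precede}
c\ \text{precedes}\ c'\iff cc'\neq0.
\end{equation}
To see this, note that the idempotent $cc'\in kG_X$ is non-zero if and only if $c'U\neq0$ for some simple module $U$ in $c$. As $c'U$ is a $kG_Y$-direct summand of $U$, this says that $U$ has a simple $kG_Y$-quotient in $c'$.

By \eqref{precede}, a cell with apex $X$ has a successor with each apex covering $X$, and a predecessor with each apex covered by $X$. Thus, for any $n\geq1$, every maximal chain of cells has length $n-1$, and so $m=n$. Also, the rank of the apex of a cell, which we call its \emph{rank}, is determined by the quiver.

Call two cells of rank one \emph{parallel} if:
\begin{enumerate}
\item[(i)] they contain vertices having arrows to a common vertex of rank two;
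\item[(ii)] no cell precedes both.
\end{enumerate}
Let $\approx$ be the equivalence relation generated by parallelism. It depends only on the quiver, and $\approx$-equivalent cells lie in the same connected component.

\begin{Claim}\label{claim1}
Parallel cells have the same apex.
\end{Claim}
\begin{proof}
Let $c,c'$ have apexes $Y\neq Y'$, and let $V$ in $c$ and $V'$ in $c'$ have arrows to a vertex $W$ of rank two. The apex of $W$ is $Z=Y\vee Y'$, and $G_Z=G_Y\cap G_{Y'}$. Let $F$ be the projective cover of $V$ over $kG_Y$. Over $kG_Z$, the module $F$ is projective and both $F$ and $V'$ map onto $W$. Hence $\Hom_{G_Z}(F,V')\neq0$. By Mackey's formula, this space is a direct summand of $\Hom_{G^n}(\Ind_{G_Y}^{G^n}F,\Ind_{G_{Y'}}^{G^n}V')$. So some block $b$ of $kG^n$ annihilates neither induced module. Then $bc\neq0\neq bc'$, and (ii) fails by \eqref{precede}.
\end{proof}

\begin{Claim}\label{claim2}
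Cells of rank one that have the same apex and belong to the same $z$ are $\approx$-equivalent.
\end{Claim}
\begin{proof}
We may assume that the apex has the part $\{1,2\}$. Write a cell as $(b;b_3,\ldots,b_n)$, where $b$ labels $\{1,2\}$. Let $b_0$ be the principal block of $kG$ and let $\Delta\colon kG\to kG\otimes kG$ be the diagonal. For blocks $t,b,b'$ of $kG$, write $t\vdash(b,b')$ if $\Delta(t)(b\otimes b')\neq0$. This is symmetric in $b$ and $b'$, and $t\vdash(t,b_0)$ always holds.

Vary only $b$ and one $b_i$, and abbreviate the cell to $(b,b_i)$. We show that
\begin{equation}\label{move}
t\vdash(b,b')\implies(b,b')\approx(t,b_0).
\end{equation}
If $t\vdash(b,b')$, then \eqref{precede} gives simple modules $V,V',W$ in $b,b',t$ with $\Hom_G(V\otimes V',W)\neq0$. The pairs of labels $(V,V')$, $(W,k)$ and $(k,W)$ can all be merged to $W$. So any two of the cells $(b,b')$, $(t,b_0)$, $(b_0,t)$ satisfy (i). They satisfy (ii) whenever their second entries differ, since a predecessor of a cell has the same label at $i$ as that cell. In particular, $(t,b_0)\approx(b_0,t)$ for every $t$, and \eqref{move} follows unless $b'=b_0=t$. In that case either $b=b_0$ and there is nothing to prove, or $(b,b_0)\approx(b_0,b)\approx(t,b_0)$ by the case already treated.

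By \eqref{move}, every cell with this apex is equivalent to one of the form $(t;b_0,\ldots,b_0)$. On these cells $\approx$ induces an equivalence relation on the blocks $t$. Let $y$ be the sum of one class. For fixed $b,b'$, all $t$ with $t\vdash(b,b')$ are equivalent by \eqref{move}, so $\Delta(y)(b\otimes b')$ is $0$ or $b\otimes b'$. Thus $\Delta(y)$ is central in $kG\otimes kG$, and conjugating by $G\times1$ shows that $y\in k\zeta(G)$. Hence $y$ is a sum of primitive idempotents of $k\zeta(G)$, and all $t$ with $zt=t$ lie in one class. Since $(t;b_0,\ldots,b_0)$ belongs to $z$ exactly when $zt=t$, the claim follows.
\end{proof}

Every cell is connected, through a cell of rank zero, to a cell with any prescribed apex of rank one. By Claim~\ref{claim2}, the quiver of $zk\Sigma_n^G$ is therefore connected, so this algebra is a block. Every $X\in\Pi_n$ occurs as an apex in it. By the two claims, the $\approx$-classes in the block correspond to the atoms of $\Pi_n$, and so $\Phi$ induces a permutation of the atoms. The atoms below the apex of a cell $c$ are exactly the apexes of the cells of rank one from which there is a path, possibly empty, to $c$. An element of $\Pi_n$ is the join of the atoms below it, so the permutation extends to the required automorphism $\phi$.
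\end{proof}

\section{Recovering the group}
Until Subsection~\ref{conseq}, the field $k$ is algebraically closed and $n\geq3$. We fix an equivalence $\Phi$ from the module category of a block $zk\Sigma_n^G$ to that of a block $z'k\Sigma_n^H$. Let $Y_1,Y_2,Y_3,Z$ be the partitions whose only non-singleton parts are $\{2,3\}$, $\{1,3\}$, $\{1,2\}$ and $\{1,2,3\}$, respectively. The automorphism $\phi$ of Proposition~\ref{apex} sends $Z$ to a partition of rank two above three atoms, which must have a part of size three. After twisting by an element of $S_n$, we may therefore assume that $\phi$ fixes the interval $[\hat0,Z]=\{\hat0,Y_1,Y_2,Y_3,Z\}$ pointwise.

Put $P=G^n$, $P_0=G_Z$ and $P_i=G_{Y_i}$ for $i=1,2,3$. Let $\mathscr C$ be the category of $zkP$-modules. The corresponding objects for $H$ are marked with a prime.

\subsection{Restriction to diagonal subgroups}
The modules in our block whose composition factors all have apex $X$ are just the $zkG_X$-modules. So, for $X\leq Z$, the functor $\Phi$ restricts to an equivalence $E_X$ from $zkG_X$-modules to $z'kH_X$-modules. Put $E=E_{\hat0}\colon\mathscr C\to\mathscr C'$. The next proposition is the place where the relations \eqref{dd} are used.

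\begin{Prop}\label{theta}
There are bijections
\[\theta\colon\Hom_{P_0}(U,V)\to\Hom_{P_0'}(EU,EV)\qquad(U,V\in\mathscr C)\]
that respect composition, agree with $E$ on $P$-linear maps, and carry $\Hom_{P_i}(U,V)$ onto $\Hom_{P_i'}(EU,EV)$ for $i=1,2,3$.
\end{Prop}
\begin{proof}
We omit restriction functors from the notation. Let $X\prec Y\leq Z$, let $U$ be a $zkG_X$-module and let $V$ be a $zkG_Y$-module. By Theorem~\ref{hsiao}, an extension of $\til U$ by $\til V$ is classified by its structure map $d_{YX}\in\Hom_{G_Y}(U,V)$. So $\Phi$ induces a bijection
\[\Hom_{G_Y}(U,V)\to\Hom_{H_Y}(E_XU,E_YV),\]
natural in $U$ and $V$. Since $E_Y$ is an equivalence, Yoneda's lemma shows that it has the form $d\mapsto E_Y(d)\,\alpha^{YX}_U$, where $\alpha_U^{YX}\colon E_XU\to E_YU$ is an isomorphism of $kH_Y$-modules, natural in the $kG_X$-module $U$.

Now let $U\in\mathscr C$ and let $i,j\in\{1,2,3\}$ be distinct. Define a module $M$ by placing $U$ at $\hat0,Y_i,Y_j,Z$ and zero elsewhere, with
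\[d_{Y_i\hat0}=d_{Y_j\hat0}=d_{ZY_i}=1,\qquad d_{ZY_j}=-1.\]
For an upper set $\mathscr U\subseteq\Pi_n$, the sum $\bigoplus_{X\in\mathscr U}M_X$ is the largest submodule whose composition factors have apexes in $\mathscr U$. So $\Phi$ carries these submodules to the corresponding submodules of $\Phi M$. Each component $M_X$, and each extension given by a structure map $d_{YX}$, is a quotient of one such submodule by another. It follows that $\Phi M$ has components $E_XU$ at the same four places, with structure maps $\alpha_U^{Y_i\hat0}$, $\alpha_U^{Y_j\hat0}$, $\alpha_U^{ZY_i}$ and $-\alpha_U^{ZY_j}$. Relation \eqref{dd} for $\Phi M$ now says that
\[\beta_U=\alpha_U^{ZY_i}\alpha_U^{Y_i\hat0}\colon EU\to E_ZU\]
does not depend on $i$.

Set $\theta(f)=\beta_V\inv E_Z(f)\beta_U$. This is bijective and respects composition. If $f$ is $P_i$-linear, then naturality of $\alpha^{ZY_i}$ gives
\[\theta(f)=(\alpha_V^{Y_i\hat0})\inv E_{Y_i}(f)\,\alpha_U^{Y_i\hat0}.\]
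So $\theta$ maps $\Hom_{P_i}(U,V)$ onto $\Hom_{P_i'}(EU,EV)$. If $f$ is $P$-linear, then naturality of $\alpha^{Y_i\hat0}$ gives $\theta(f)=E(f)$.
\end{proof}

\subsection{The net of a group}
For $0\leq i\leq3$, let $\Omega_i=P/P_i$ and let $\pi_i\colon\Omega_0\to\Omega_i$ be the projection. Identify $\Omega_0$ with $G\times G$ by $gP_0\mapsto(g_1g_2\inv,g_2g_3\inv)$. Then $\Omega_1,\Omega_2,\Omega_3$ become copies of $G$, with
\[\pi_1(x,y)=y,\qquad\pi_2(x,y)=xy,\qquad\pi_3(x,y)=x.\]
In particular, $\pi_{ij}=(\pi_i,\pi_j)\colon\Omega_0\to\Omega_i\times\Omega_j$ is bijective for distinct $i,j\in\{1,2,3\}$.

Let $\Emb(G,H)$ be the set of maps $f\colon\Omega_0\to\Omega_0'$ such that
\[\pi_i'f(p)=\pi_i'f(q)\iff\pi_i(p)=\pi_i(q)\qquad(p,q\in\Omega_0,\ i=1,2,3).\]
Such maps are injective, so $\Gamma=\Emb(G,G)$ is a group. The set $\Emb(G,H)$ has commuting actions of $P'$ on the left and of $\Gamma$ on the right. The action of $P$ on $\Omega_0$ gives a homomorphism $\rho\colon P\to\Gamma$, which is injective on the first factor of $P=G^n$. The following is Albert's argument~\cite{Albert}.

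\begin{Lemma}\label{albert}
If $\Emb(G,H)\neq\emptyset$, then $G$ is isomorphic to a subgroup of $H$.
\end{Lemma}
\begin{proof}
An element of $\Emb(G,H)$ has the form $(x,y)\mapsto(a(x),b(y))$, where $a$ is injective and $a(x)b(y)$ depends only on $xy$. From $a(xy)b(1)=a(x)b(y)$ and $a(y)b(1)=a(1)b(y)$ we get $a(xy)=a(x)a(1)\inv a(y)$. So $x\mapsto a(1)\inv a(x)$ is an injective homomorphism.
\end{proof}

Tensor products below are over $k$ and carry the diagonal action.

\begin{Prop}\label{key}
For each $U\in\mathscr C$ there is an isomorphism of $kP'$-modules
\[E(k\Gamma\otimes U)\cong k\Emb(G,H)\otimes EU.\]
It commutes with the right actions of $\Gamma$, where $\Gamma$ acts on the first module by applying $E$ to right multiplication.
\end{Prop}
\begin{proof}
The diagonal copy of $\zeta(G)$ acts trivially on each $\Omega_i$, so $T_i=k\Omega_i\otimes-$ is an endofunctor of $\mathscr C$. The map $\iota_i\colon U\to T_iU$ given by $u\mapsto P_i\otimes u$ is $P_i$-linear. It is universal: each $P_i$-linear map $f\colon U\to V$ with $V\in\mathscr C$ factors through $\iota_i$ by a unique $P$-linear map, namely $gP_i\otimes u\mapsto gf(g\inv u)$. By Proposition~\ref{theta}, the map $\theta(\iota_i)\colon EU\to ET_iU$ has the corresponding universal property in $\mathscr C'$. Hence there is a unique natural isomorphism $\tau_i\colon T_i'E\to ET_i$ with $\tau_i\iota_i'=\theta(\iota_i)$.

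For a word $w=i_1\cdots i_r$ in the letters $0,1,2,3$, put
\[\Omega_w=\Omega_{i_1}\times\cdots\times\Omega_{i_r},\qquad T_w=T_{i_1}\cdots T_{i_r}=k\Omega_w\otimes-.\]
Define natural isomorphisms $\tau_w\colon T_w'E\to ET_w$ by $\tau_{vw}=(\tau_vT_w)\circ(T_v'\tau_w)$. Let $\iota_w\colon U\to T_wU$ be the map $u\mapsto(P_{i_1},\ldots,P_{i_r})\otimes u$, which is a composite of maps $\iota_i$. Then $\tau_w\iota_w'=\theta(\iota_w)$. Indeed, by naturality of $\iota_i'$ and induction,
\[\tau_{iw}\iota_{iw}'=\tau_i\circ T_i'(\tau_w)\circ\iota_i'\circ\iota_w'=\tau_i\circ\iota_i'\circ\tau_w\circ\iota_w'=\theta(\iota_i)\theta(\iota_w)=\theta(\iota_{iw}).\]

A $P$-map $f\colon\Omega_v\to\Omega_w$ induces a natural transformation $f_*\colon T_v\to T_w$. Say that $f$ is \emph{matched} with a $P'$-map $f'\colon\Omega_v'\to\Omega_w'$ if
\[(Ef_*)\circ\tau_v=\tau_w\circ(f'_*E).\]
Identity maps are matched. Matched pairs are closed under composition, and under inversion when both maps are bijective. They are also closed under cartesian products. For this it suffices to take products with the identity of some $\Omega_u$, and then the assertion follows from naturality, because $(f\times1)_*=f_*T_u$ and $(1\times f)_*=T_uf_*$.

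\begin{Claim}\label{claim3}
The map $\pi_w=(\pi_{i_1},\ldots,\pi_{i_r})\colon\Omega_0\to\Omega_w$ is matched with $\pi_w'$.
\end{Claim}
\begin{proof}
We have $(\pi_w)_*\iota_0=\iota_w$, and likewise for $H$. Therefore
\[E((\pi_w)_*)\,\tau_0\,\iota_0'=\theta((\pi_w)_*\iota_0)=\theta(\iota_w)=\tau_w\iota_w'=\tau_w\,(\pi_w')_*\,\iota_0'.\]
The universal property of $\iota_0'$ allows us to cancel it.
\end{proof}

This covers the diagonal $\pi_{00}$, the projections $\pi_i$ and the bijections $\pi_{ij}$. Composites of functors come with no symmetry, so the next claim is not formal. It is the reason that three subgroups $P_i$ are needed.

\begin{Claim}\label{claim4}
Each permutation of the coordinates of $\Omega_0^r$ is matched with the same permutation of the coordinates of $(\Omega_0')^r$.
\end{Claim}
\begin{proof}
Let $\{i,j,l\}=\{1,2,3\}$. The flip $\Omega_i\times\Omega_j\to\Omega_j\times\Omega_i$ equals $\pi_{ji}\pi_{ij}\inv$, so it is matched with the flip for $H$. To obtain the flip $\Omega_i\times\Omega_0\to\Omega_0\times\Omega_i$, identify $\Omega_0$ with $\Omega_j\times\Omega_l$ by $\pi_{jl}$ and move $\Omega_i$ past the two factors. To obtain the flip of $\Omega_0\times\Omega_0$, identify the first factor with $\Omega_1\times\Omega_2$ by $\pi_{12}$ and move each of $\Omega_2,\Omega_1$ past the second factor. So this flip is matched as well, and adjacent transpositions generate all permutations.
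\end{proof}

Take $r=|\Omega_0|$ and index the coordinates by $\Omega_0$. Then $\Omega_0^r$ is the set of maps $\Omega_0\to\Omega_0$, and $(\Omega_0')^r$ is the set of maps $\Omega_0\to\Omega_0'$. Write $\tau$ for $\tau_{0\cdots0}$. For distinct $p,q\in\Omega_0$ and $i\in\{1,2,3\}$, let
\[K(i,p,q)=\{f\in\Omega_0^r\mid\pi_if(p)=\pi_if(q)\},\]
and define $K'(i,p,q)\subseteq(\Omega_0')^r$ in the same way. Choose $j\in\{1,2,3\}\setminus\{i\}$. Then $K(i,p,q)$ is the image of the self-map of $\Omega_0^r$ that replaces the coordinate $f(q)$ by $\pi_{ij}\inv(\pi_if(p),\pi_jf(q))$. By Claims~\ref{claim3} and~\ref{claim4}, this map is matched with its analogue for $H$. Since $E$ preserves images, $\tau$ carries the submodule $kK'(i,p,q)\otimes EU$ onto $E(kK(i,p,q)\otimes U)$.

Let $K$ be the intersection of the $K(i,p,q)$ over the triples with $\pi_i(p)=\pi_i(q)$. Let $L$ be the union of the sets $K\cap K(i,p,q)$ over the remaining triples. Define $K'$ and $L'$ using the same triples. Intersections and unions of these subsets correspond to intersections and sums of submodules, which $E$ preserves. So $\tau$ induces an isomorphism
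\[(kK'/kL')\otimes EU\longrightarrow E\bigl((kK/kL)\otimes U\bigr).\]
By definition, $K\setminus L=\Gamma$ and $K'\setminus L'=\Emb(G,H)$, which gives the required isomorphism. Finally, precomposition with an element of $\Gamma$ is a permutation of the coordinates that preserves $K,L,K'$ and $L'$. So the isomorphism commutes with $\Gamma$ by Claim~\ref{claim4}.
\end{proof}

\subsection{Morita equivalence and gradings}\label{conseq}
We can now prove the main theorems.

\begin{Thm}\label{rigid}
Let $G,H$ be finite groups, let $k$ be any field, and let $n\geq3$ and $m\geq1$. Then $k\Sigma_n^G$ and $k\Sigma_m^H$ are Morita equivalent if and only if $m=n$ and $G\cong H$. If $k$ is algebraically closed, then $m=n$ and $G\cong H$ as soon as one block of $k\Sigma_n^G$ is Morita equivalent to one block of $k\Sigma_m^H$.
\end{Thm}
\begin{proof}
Isomorphic groups give isomorphic monoids. A Morita equivalence extends to the algebraic closure and matches the blocks, so it suffices to prove the last statement. Proposition~\ref{apex} gives $m=n$. Choose a non-zero $U\in\mathscr C$, for instance $zkP$. Then $E(k\Gamma\otimes U)\neq0$, and so $\Emb(G,H)\neq\emptyset$ by Proposition~\ref{key}. By Lemma~\ref{albert}, $G$ embeds in $H$. By symmetry $H$ embeds in $G$, and both groups are finite.
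\end{proof}

\begin{Thm}\label{koszul}
Let $G$ be a finite group, let $k$ be any field and let $n\geq3$. The following are equivalent:
\begin{enumerate}
\item the characteristic of $k$ does not divide $|G|$;
\item $k\Sigma_n^G$ is Koszul;
\item $k\Sigma_n^G$ has a non-negative grading whose part of degree zero is semisimple.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem~\ref{cw} shows that (1) implies (2), and (2) implies (3) by definition. Suppose that $A=k\Sigma_n^G$ is graded as in (3), so that $\rad A=\bigoplus_{i>0}A_i$. As $A$ is defined over the prime field, which is perfect, its radical commutes with field extensions. So we may assume that $k$ is algebraically closed. The degree zero components of the $\eta_X$ form a complete set of orthogonal idempotents congruent to the $\eta_X$ modulo $\rad A$. The two sets are therefore conjugate. After transporting the grading by an inner automorphism, we may assume that each $\eta_X$ lies in $A_0$. Then $kP=\eta_{\hat0}A\eta_{\hat0}$ is graded, and its radical is its part of positive degree.

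Choose $\lambda\in k^\times$ such that $\lambda^i\neq1$ for all $i>0$ with $A_i\neq0$. Let $\gamma$ be the automorphism of $A$ that multiplies $A_i$ by $\lambda^i$. It is the identity modulo $\rad A$, so twisting by $\gamma$ fixes every simple module. Let $\Phi$ be this twist, restricted to the block containing the trivial $kP$-module $k$. Then $\Phi$ preserves apexes, $E$ is the twist by $\gamma|_{kP}$, and $Ek=k$.

Apply Proposition~\ref{key} with $H=G$ and $U=k$. It gives a linear bijection $\psi\colon k\Gamma\to k\Gamma$ that commutes with right multiplication and satisfies $\psi(\rho(\gamma(a))v)=\rho(a)\psi(v)$ for $a\in kP$ and $v\in k\Gamma$. So $\psi$ is left multiplication by a unit $u$, and
\[\rho(\gamma(a))=u\inv\rho(a)u\qquad(a\in kP).\]
Let $\tr\colon k\Gamma\to k$ be the coefficient of the identity. It is invariant under conjugation by units, so $\tr\rho(\gamma(a))=\tr\rho(a)$. By the choice of $\lambda$, the form $\tr\circ\rho$ vanishes in positive degrees, that is, on $\rad kP$. If $a\in\rad kP$ and $g\in P$, then the coefficient of $\rho(g)$ in $\rho(a)$ is $\tr\rho(ag\inv)=0$. Hence $\rho(\rad kP)=0$, and the group algebra of $\rho(P)$ is semisimple. So the characteristic does not divide $|\rho(P)|$. Since $G$ embeds in $\rho(P)$, this proves (1).
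\end{proof}

In particular, for $n\geq3$ and in bad characteristic, Hsiao's algebra is not isomorphic to the graded algebra associated to its radical filtration.

\section{Examples}
In this section $k$ is algebraically closed.

\subsection{Groups with the same character table}
Let $G$ and $H$ be non-isomorphic groups with the same character table, such as the dihedral and quaternion groups of order $8$. Suppose that the characteristic does not divide their order. Then their tensor product multiplicities agree. By Theorem~\ref{hsiao}, for every $n$ there is a bijection between the simple modules of $k\Sigma_n^G$ and of $k\Sigma_n^H$ that preserves the dimension of every $\Ext^m$. The two algebras thus have the same quiver and the same number of minimal relations between any two vertices, and both are Koszul. Nevertheless, for $n\geq3$, Theorem~\ref{rigid} shows that no block of one is Morita equivalent to a block of the other. The difference lies in the coefficients of the relations in Corollary~\ref{bound}.

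\subsection{Small values of $n$}
Let $G$ be abelian of order $q$, with $q$ invertible in $k$. Then $k\Sigma_1^G\cong k^q$. The algebra $k\Sigma_2^G$ is basic and has no relations. Its quiver has one arrow $(\chi,\chi')\to\chi\chi'$ for each pair of characters, and so it is a disjoint union of $q$ stars, each with $q$ arrows pointing to its center. Both algebras depend only on $q$. Taking the two groups of order $\ell^2$, for a prime $\ell$ other than the characteristic, we see that Theorem~\ref{rigid} fails for $n\leq2$ in every characteristic.

Finally, let $G=\langle g\rangle$ have order $2$ and let $k$ have characteristic $2$. Then $k\Sigma_1^G\cong k[x]/(x^2)$ is Koszul. For $A=k\Sigma_2^G$, write $\Pi_2=\{X\prec Y\}$ and put $x=1+(g,g)$ and $y=1+(g,1)$. Then
\[kG_Y=k[x]/(x^2)\subseteq k[x,y]/(x^2,y^2)=kG_X.\]
By Theorem~\ref{cw}(1), we can grade $A$ by giving degree one to $a_{YX}$, to $y$ and to both copies of $x$. Over each of the two group algebras, $k$ has a linear free resolution. Since $A$ is projective as a right $R$-module, inducing these gives linear projective resolutions of $L_Y=A\eta_Y\otimes_{kG_Y}k$ and of $M=A\eta_X\otimes_{kG_X}k$. The module $L_Y$ is simple, and the other simple module is the quotient of $M$ by a copy of $L_Y$ in degree one. The mapping cone is a linear resolution of that quotient. So $A$ is Koszul, and Theorem~\ref{koszul} also fails for $n\leq2$.

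\end{document}
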